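\documentclass[11pt,reqno]{amsart}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\title[Critical growth for exponential gradient equations]{Critical growth in the Liouville theorem\\ for $-\Delta_{m,g}u=\lambda e^u|\nabla u|^q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Sun, Wang and Zhang proved that, under $\Ric_g\ge0$, the equation $-\Delta_{m,g}u=\lambda e^u|\nabla u|^q$ has no nonconstant entire solution bounded below. We show that the negative part of a nonconstant solution must grow at a definite rate on balls of radius $R$: at least linearly if $q\ge m$, faster than $R^{q-m+1}$ if $m-1<q<m$, and logarithmically along a sequence if $q\le m-1$. No upper bound is assumed. Euclidean examples show optimality for $q\ge m$ and $q<m-1$. For $m\ge2$ we construct manifolds and solutions showing that the intermediate exponent is optimal too. The main tool is a local gradient estimate which, for $q\ge m$, is independent of the reaction function.
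\end{abstract}
\maketitle

\section{Introduction and main results}

Let $(M^n,g)$, $n\ge2$, be complete, connected and noncompact, with $\Ric_g\ge0$. We consider real-valued solutions of
\begin{equation}\label{main}
-\Delta_{m,g}u=\lambda e^u|\nabla u|^q,\qquad m>1,\quad q\in\R,\quad\lambda>0,
\end{equation}
where $\Delta_{m,g}u=\Delta_mu=\diver(|\nabla u|^{m-2}\nabla u)$.

For the power model $-\Delta_mu=u^r|\nabla u|^q$ in $\R^n$, constancy of positive solutions when $q\ge m-1$ was obtained in stages by Filippucci, Pucci and Souplet~\cite{FPS}, Bidaut-V\'eron~\cite{BV}, Lu and Zhu~\cite{LZ}, and Wu, Yan and Zhu~\cite{WYZ}. Lu~\cite{Lu} recently proved the corresponding local estimates on manifolds. For~\eqref{main}, Lu and Zhu treated bounded positive solutions in $\R^n$ with $q>m$. Sun, Wang and Zhang~\cite[Theorem~1.1, Corollary~1.2]{SWZ} then showed, for all $m,q,\lambda$, that every solution on $M$ which is bounded below is constant.

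Some lower bound is needed, and our purpose is to find the right one. For $q=0$ and $m=n$, rigidity under logarithmic lower bounds is studied in~\cite{CMR,Cai}. We know of no earlier result of this kind for~\eqref{main} with $q\ne0$. Adding a constant to $u$ on each large ball does not reduce the question to positive solutions, because it makes $\lambda$ exponentially small.

\subsection*{Main results}
As in~\cite{SWZ}, a solution is a $C^1$ weak solution whose right-hand side is locally integrable, with $0^0=1$ and $0^q=+\infty$ for $q<0$. Fix $o\in M$ and put
\[
\gamma=q-m+1,\qquad D(R)=\max_{\overline B(o,R)}u^-,\qquad u^-=\max\{-u,0\}.
\]

\begin{theorem}\label{A}
Let $u$ be a nonconstant solution of~\eqref{main} on $M$.
\begin{enumerate}
\item[(i)] If $q\ge m$, then $\displaystyle\liminf_{R\to\infty}D(R)/R\ge c(n,m,q)\sup_M|\nabla u|>0$. The same is true with any smooth $f(u)\ge0$ in place of $\lambda e^u$.
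\item[(ii)] If $m-1<q<m$, then
\[
\int_1^\infty\frac{dR}{(1+D(R))^{1/(q-m+1)}}<\infty .
\]
In particular $D(R)/R^{q-m+1}\to\infty$.
\item[(iii)] If $q\le m-1$, then
\[
\liminf_{R\to\infty}R^{m-q}\min_{\overline B(o,R)}e^u\le\lambda^{-1}(n-m)_+(m-q)^{m-1-q}.
\]
\end{enumerate}
\end{theorem}

Each conclusion forces $\inf u=-\infty$, so Theorem~\ref{A} contains the Liouville theorem of~\cite{SWZ}. Our proof does not use that theorem.

\begin{theorem}\label{B}
\begin{enumerate}
\item[(i)] If $q\ge m$, then for every $a>0$ there is a nonconstant solution on $\R^n$ with $|u(x)|\le a|x|$.
\item[(ii)] If $m\ge2$, $m-1\le q<m$ and $\sigma>q-m+1$, then some complete noncompact manifold with $\Ric\ge0$ carries a nonconstant solution $u\le0$ with $D(R)=O(R^\sigma)$.
\item[(iii)] If $q<m-1$ and $n>m$, there is a radial solution on $\R^n$ for which equality holds in Theorem~\ref{A}(iii), the lower limit being a limit.
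\end{enumerate}
\end{theorem}

Together, the two theorems determine the critical exponent.

\begin{corollary}
Let $m\ge2$, $q\in\R$ and $\sigma>0$. The condition $D(R)=o(R^\sigma)$ implies constancy, on every complete manifold with $\Ric\ge0$, if and only if
\[
\sigma\le\min\{1,\;q-m+1\}.
\]
\end{corollary}

For $1<m<2$ this equivalence still holds when $q\ge m$ or $q<m-1$, but we have not proved its ``only if'' part when $m-1\le q<m$. The manifolds in Theorem~\ref{B}(ii) have large dimension, and we do not know the optimal exponent in that range for $\R^n$ itself.

Parts (i) and (ii) of Theorem~\ref{A} rest on one local estimate.

\begin{proposition}\label{G}
Let $f\in C^\infty([0,\infty))$, and let $v\ge0$ solve $-\Delta_mv=f(v)|\nabla v|^q$ in $B(x,R)$. There is $C=C(n,m,q)$ with the following properties.
\begin{enumerate}
\item[(a)] If $q\ge m$ and $f\ge0$, then $|\nabla v(x)|\le Cv(x)/R$.
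\item[(b)] If $m-1<q<m$ and $-\Lambda\le f\le0$, then $|\nabla v(x)|\le C\big(v(x)/R+(\Lambda v(x))^{1/(m-q)}\big)$.
\end{enumerate}
\end{proposition}

For $f=0$, part (a) is the estimate of Cheng and Yau~\cite{CY} and of Wang and Zhang~\cite{WZ}. Comparing a gradient with that of one-dimensional solutions is an idea of Modica~\cite{Mo}; see also~\cite{AX}. Here the comparison profiles have level sets of constant mean curvature, and we estimate that curvature. As in~\cite{SWZ,Lu}, we keep the Bochner formula in divergence form, so that no Hessian of a cutoff function appears.

After the preliminaries of Section~2, we prove Proposition~\ref{G} in Section~3. Sections~4--6 deal with the three ranges of $q$, and Section~7 contains the construction for Theorem~\ref{B}(ii).

\section{Preliminaries}

Solutions are smooth on $\{\nabla u\ne0\}$, by~\cite{DB,To} and Schauder theory; see~\cite[Lemma~2.1]{SWZ}. The Sobolev--Poincar\'e inequality of~\cite{MS} gives, for a ball $B\subset M$ of radius $1$ and a Lipschitz function $F$,
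\begin{equation}\label{sob}
\Big(\fint_B|F|^\chi\Big)^{1/\chi}\le C(n)\fint_B\big(|\nabla F|+|F|\big),\qquad\chi=\frac n{n-1}.
\end{equation}
The next lemma is a version of Hadamard's three spheres argument; compare~\cite{CL}.

\begin{lemma}\label{rad}
Let $u$ be a nonconstant solution of~\eqref{main} on $M$, let $x\in M$, and put $I(r)=\min_{\overline B(x,r)}u$. The right derivative $-y$ of $I$ exists for $r>0$, the function $r^{n-1}y^{m-1}$ is nondecreasing, and $y>0$ for large $r$. Almost everywhere on $\{y>0\}$,
\begin{equation}\label{ode}
(m-1)\frac{y'}{y}\ge\lambda e^Iy^\gamma-\frac{n-1}r .
\end{equation}
\end{lemma}

\begin{proof}
The function $I$ is nonincreasing and locally Lipschitz. Suppose that $\varphi\in C^2$ touches it from below at $r_0>0$, with $\varphi'(r_0)<0$. Then $u(x')=I(r_0)$ at some $x'$ with $d(x,x')=r_0$, and $\varphi(d(x,\cdot))$ touches $u$ from below at $x'$. Replace the distance by Calabi's smooth upper supports. It follows that $\nabla u(x')\ne0$, so $u$ is smooth near $x'$. Laplacian comparison gives
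\begin{equation}\label{visc}
-\big(r^{n-1}|\varphi'|^{m-2}\varphi'\big)'\ge\lambda r^{n-1}e^I|\varphi'|^q>0\quad\text{at }r_0 .
\end{equation}
Let $\Gamma'(r)=r^{-(n-1)/(m-1)}$. If $I$ were not a concave function of $\Gamma$, a translate of a nonconstant chord would touch it from below, contradicting~\eqref{visc}. Concavity gives the asserted monotonicity. At points where $I$ has a second order expansion, \eqref{visc} gives~\eqref{ode}. Finally, if $y\equiv0$, then the $m$-superharmonic function $u$ attains its infimum and is constant.
\end{proof}

By the monotonicity, the singular part of $dy$ is nonnegative. We may therefore integrate~\eqref{ode} as though $y$ were smooth.

\section{Local gradient estimates}

\begin{proof}[Proof of Proposition~\ref{G}]
By scaling, let $R=1$, and write the reaction function as $(m-1)f$. In both cases $\gamma>0$ and $(\gamma-1)f\ge0$. The constants $c,C$ depend only on $n,m,q$.

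\step{Step 1: The comparison profiles.}
Fix $\varepsilon>0$. For $\alpha=e^a>0$, let $P(s,\alpha)>0$, $s\ge0$, solve
\[
P_s=\alpha-f(s)P^\gamma,\qquad P(0,\alpha)=\varepsilon\alpha .
\]
In case (a), $P\le\alpha(s+\varepsilon)$. In case (b), $P$ increases in $s$, so $P\le\alpha(s+\varepsilon)+C\Lambda sP^\gamma$, and hence $P\le2\alpha(s+\varepsilon)+C(\Lambda s)^{1/(1-\gamma)}$. It therefore suffices to prove
\begin{equation}\label{goal}
|\nabla v(x)|\le P(v(x),C)
\end{equation}
and to let $\varepsilon\to0$.

Put $b=\partial_a\log P$. Then $b=1$ and $b_a=0$ at $s=0$, and
\begin{align*}
b_s&=\frac\alpha P(1-b)-(\gamma-1)fP^{\gamma-1}b,\\
(b_a)_s&=\frac\alpha P\big((1-b)^2-b_a\big)-(\gamma-1)fP^{\gamma-1}\big((\gamma-1)b^2+b_a\big).
\end{align*}
Since $(\gamma-1)f\ge0$, these linear equations imply
\begin{equation}\label{b}
0<b\le1,\qquad|b_a|\le\max\{1,|\gamma-1|\},\qquad Pb_s\le\alpha .
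\end{equation}
Also $P\to\infty$ as $\alpha\to\infty$. Define a function $\alpha$ on the ball by $|\nabla v|=P(v,\alpha)$ where $|\nabla v|>P(v,0^+)$, and by $\alpha=0$ elsewhere. It is continuous, and smooth where positive. From now on $a$ and $b$ are also regarded as functions on $\{\alpha>0\}$.

\step{Step 2: A divergence inequality.}
Let $\nu=\nabla v/|\nabla v|$, $H=\diver\nu$ and $\mathcal A=I+(m-2)\nu\otimes\nu$. We have $\nabla\log|\nabla v|=P_s\nu+b\nabla a$. The equation reads $H=-(m-1)(\partial_\nu\log|\nabla v|+f|\nabla v|^\gamma)$, and $\nabla_\nu\nu$ is the tangential part of $\nabla\log|\nabla v|$. Thus
\begin{equation}\label{H}
H=-(m-1)(\alpha+b\,\partial_\nu a),\qquad\nabla_\nu\nu-H\nu=b\mathcal A\nabla a+(m-1)\alpha\nu .
\end{equation}
If $\mathrm{II}$ is the second fundamental form of the level sets, then
\[
\diver(\nabla_\nu\nu-H\nu)=|\mathrm{II}|^2-H^2+\Ric(\nu,\nu)\ge-\tfrac{n-2}{n-1}H^2 .
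\]
Inserting~\eqref{H} and using $b\le1$, we obtain
\begin{equation}\label{div}
\diver(b\mathcal A\nabla a)+(m-1)\partial_\nu\alpha\ge-(m-1)\alpha H-\tfrac{n-2}{n-1}H^2\ge c\alpha^2-Cb|\nabla a|^2 .
\end{equation}
The weight $b$ may be very small, but its gradient is controlled by its normal derivative. Indeed $\nabla b=Pb_s\nu+b_a\nabla a$ and $|Pb_s|\le2\alpha-Pb_s$ by~\eqref{b}, so
\begin{equation}\label{db}
|\nabla b|\le-\partial_\nu b+C(\alpha+|\nabla a|).
\end{equation}

\step{Step 3: The energy estimate.}
Put $\xi=(1-2d(x,\cdot))_+$, $Y=\xi^2\alpha$, $y=\log Y$ and $Z=(Y-K)_+$, where $K\ge1$. The support of $Z$ is a compact subset of $\{\alpha>0\}$. On it,
\[
Z\le Y\le\alpha,\qquad\xi^{-1}\le\xi^{-2}\le\alpha/K,\qquad|\nabla a-\nabla y|\le4/\xi .
\]
Multiply~\eqref{div} by $Z^j$, $j\ge5$, and integrate by parts. Since $Y\xi^{-2}=\alpha$,
\[
c\int\alpha^2Z^j+(cj-C)\int bZ^{j-1}Y|\nabla y|^2\le Cj\int b\alpha Z^{j-1}+(m-1)\int Z^j\partial_\nu\alpha .
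\]
For the last term, a second integration by parts and~\eqref{H} give
\begin{align*}
\int Z^j\partial_\nu\alpha&=-\frac1{j+1}\int\frac{Z^{j+1}}{\xi^2}\Big(H-\frac{2\partial_\nu\xi}\xi\Big)-2\int Z^j\alpha\frac{\partial_\nu\xi}\xi\\
&\le C\Big(\frac1j+\frac1K\Big)\int\alpha^2Z^j+C\int bZ^j|\nabla y|^2 .
\end{align*}
Fix $j$ and $K_0$ so large that this can be absorbed for all $K\ge K_0$. By Young's inequality and $\alpha\ge1$, we have $b\alpha Z^{j-1}\le\epsilon\alpha^2Z^j+C_\epsilon b^4Z^{j-4}$. Averaging over $B(x,1)$, we get
\begin{equation}\label{en}
\fint\big(\alpha^2Z^j+bZ^{j-1}Y|\nabla y|^2\big)\le CE(K),\qquad E(K):=\fint b^4Z^{j-4}.
\end{equation}
In particular $\fint Z^{j+2}\le C\fint Z^{j-4}$, so $E(K_0)\le C$ by H\"older's inequality.

\step{Step 4: Iteration.}
Let $F=b^2Z^{j+1}$. By~\eqref{db},
\[
|\nabla F|\le CbZ^jY(|\nabla y|+\alpha)-Z^{j+1}\partial_\nu(b^2).
\]
The integral of the last term equals $\int b^2(\partial_\nu Z^{j+1}+HZ^{j+1})$. By~\eqref{H}, it is also bounded by $C\int bZ^jY(|\nabla y|+\alpha)$. Hence $\fint(|\nabla F|+F)\le CE(K)$ by~\eqref{en}. As $\chi\le2$, inequality~\eqref{sob} gives $\fint b^4Z^{\chi(j+1)}\le CE(K)^\chi$. Consequently
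\[
E(K')\le C(K'-K)^{-(\chi(j+1)-j+4)}E(K)^\chi\qquad(K'>K\ge K_0).
\]
Stampacchia's lemma~\cite[Chapter~II, Lemma~B.1]{KS} yields $E(K_1)=0$ for some $K_1=K_1(n,m,q)$. Since $b>0$, we conclude that $\alpha(x)=Y(x)\le K_1$, which is~\eqref{goal}.
\end{proof}

\section{The range $q\ge m$}

\begin{proof}[Proof of Theorems~\ref{A}(i) and~\ref{B}(i)]
Proposition~\ref{G}(a), applied to $u-\inf_{B(x,R)}u$, gives
\[
|\nabla u(x)|\le CR^{-1}\big(u(x)+D(R+d(o,x))\big).
\]
Taking the lower limit as $R\to\infty$ proves Theorem~\ref{A}(i).

For the example, let $P$ solve $(m-1)P'(s)=-\lambda e^sP^\gamma$ with $P(-\infty)=a$. Since $\gamma\ge1$, we have $0<P\le a$ on $\R$. The function $u(x_1)$ defined by $u'=P(u)$, $u(0)=0$, is the required solution.
\end{proof}

\section{The range $m-1<q<m$}

Here $0<\gamma<1$. We show that if $\max u$ increases too slowly, then $u$ stays near its maximum on a large ball, and that such a ball forces a large drop of $u$ further out.

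\begin{lemma}\label{plateau}
For $0<\delta\le1$ there are $\rho_0\ge1$ and $c_1,c_2\in(0,1]$, depending only on $n,m,q,\lambda,\delta$, such that the following hold for every solution $u$ on $M$ and every $\rho\ge\rho_0$.
\begin{enumerate}
\item[(a)] If $u\le0$ on $B(x,2\rho)$ and $u(x)\ge-c_1\rho^{1-1/\gamma}$, then $u\ge-\delta$ on $B(x,\rho)$.
\item[(b)] If $u\ge-\delta$ on $B(x,\rho)$ and $\min_{\overline B(x,L)}u\le-3\delta$, then $\min_{\overline B(x,2L)}u\le-c_2\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $v=-u$ satisfies the hypotheses of Proposition~\ref{G}(b), with $f(v)=-\lambda e^{-v}$. Hence $|\nabla v|\le Cv/\rho$ at every point of $B(x,\rho)$ where $v\le\rho^{1-1/\gamma}$. Take $c_1=e^{-C}/2$ and integrate along geodesics from $x$. This gives $v<\rho^{1-1/\gamma}$ on $B(x,\rho)$, and the right side is at most $\delta$ if $\rho_0$ is large.

(b) Let $I,y$ be as in Lemma~\ref{rad}, and let $r_1<r_2\le L$ be the first radii at which $I=-2\delta$ and $I=-3\delta$. Put $\lambda_0=\lambda e^{-3}$ and $y_0(r)=(2(n-1)/(\lambda_0r))^{1/\gamma}$. As $\gamma<1$, we have $\int_\rho^\infty y_0<\delta$ for large $\rho_0$. So $y>y_0$ at some point of $(\rho,r_1)$.

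While $y>y_0$ and $r\le r_2$, inequality~\eqref{ode} gives $(m-1)y'\ge\frac12\lambda_0y^{1+\gamma}$. Thus $y$ increases and stays above $y_0$, and $(y^{1-\gamma})'\ge-cI'$ on $[r_1,r_2]$. Therefore $y(r_2)^{1-\gamma}\ge c\delta$. By the monotonicity of $r^{n-1}y^{m-1}$, we have $y\ge c_2$ on $[r_2,2r_2]$. Hence $I(2L)\le I(2r_2)\le-c_2\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(ii)]
Put $\ell(t)=e^{-t/(m-q)}$. Equation~\eqref{main} is invariant under
\begin{equation}\label{scale}
(g,u)\mapsto(\ell(t)^{-2}g,\;u-t).
\end{equation}
Let $S(R)=\max_{\overline B(o,R)}u$. Choose $R_0\ge1$, $\delta\in(0,1]$ and $x_1\in B(o,R_0)$ with $u(x_1)\le S(R_0)-3\delta$. Fix $K>\max\{\rho_0,1/c_2\}$. Given $R_j$, define
\begin{gather*}
S_j=S(R_j),\qquad\rho_j=K(1+|S_j|)(1+D(5R_j)),\qquad\eta_j=c_1\rho_j^{1-1/\gamma}\le1,\\
t_j=S_j+\eta_j,\qquad R_{j+1}=R_j+2\rho_j\ell(t_j).
\end{gather*}

We claim that $S_{j+1}>t_j$. If not, apply~\eqref{scale} with $t=t_j$, and then both parts of Lemma~\ref{plateau} at a point $x\in\overline B(o,R_j)$ with $u(x)=S_j$. Since $d(x,x_1)\le2R_j$ in the original metric, we find
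\[
c_2\rho_j\le t_j+D(5R_j)\le\rho_j/K,
\]
which is false.

We also have $R_j\to\infty$, since otherwise the steps $R_{j+1}-R_j$ would be bounded below. By the claim and the monotonicity of $D$ and $\ell$,
\[
\int_{R_j}^{R_{j+1}}\frac{dR}{(1+D(5R))^{1/\gamma}}\le C\eta_j\ell(t_j)(1+|S_j|)^{1/\gamma}\le C\int_{S_j}^{S_{j+1}}\ell(s)(1+|s|)^{1/\gamma}\,ds .
\]
The sum over $j$ is finite because $\ell$ decays exponentially. Finally, a nonincreasing integrable function is $o(1/R)$, so $D(R)/R^\gamma\to\infty$.
\end{proof}

\section{The range $q\le m-1$}

\begin{proof}[Proof of Theorem~\ref{A}(iii)]
Now $\gamma\le0$. Use Lemma~\ref{rad} with $x=o$, and put $X=ry$ and $E=\lambda r^{m-q}e^I$. With a dot for $d/d\log r$,
\begin{equation}\label{sys}
(m-1)\dot X/X\ge EX^\gamma-(n-m),\qquad\dot E/E=m-q-X .
\end{equation}
Suppose that $E\ge E_1>(n-m)_+(m-q)^{-\gamma}$ for large $r$. Choose $X_1>m-q$ with $E_1X_1^\gamma>(n-m)_+$. While $X\le X_1$, $\log X$ increases at a rate bounded below. So eventually $X\ge X_1$, and then $E\to0$, a contradiction.
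\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(iii)]
Put $p=|\gamma|(n-1)/(m-1)>0$. The system
\[
u(r)=-\int_0^ry,\qquad y(r)^{|\gamma|}=\frac{|\gamma|\lambda}{m-1}\,r^{-p}\int_0^rs^pe^{u(s)}\,ds
\]
is solvable near $0$ by contraction, and globally because $y^{|\gamma|}\le Cr$. It defines a $C^1$ radial solution. The function $y^q$ is locally integrable since $q/|\gamma|>-1$.

For this solution~\eqref{sys} holds with equality. With $T=EX^\gamma$, the function
\[
\mathcal V=\frac{T-(n-m)\log T}{m-1}+X-(m-q)\log X
\]
is proper on $(0,\infty)^2$ and satisfies $\dot{\mathcal V}=\gamma(m-1)^{-2}(T-n+m)^2\le0$. By LaSalle's principle, $(T,X)\to(n-m,m-q)$. Hence $E\to(n-m)(m-q)^{-\gamma}$.
\end{proof}

\section{Solutions of sublinear growth for $m-1\le q<m$}

We prove Theorem~\ref{B}(ii). Let $m\ge2$ and $0\le\gamma<\sigma<1$. After scaling the metric, we may take $\lambda=(m-1)/(m-q)$.

The solution will be close to $0$ inside a tube whose radius at distance $z$ is about $z^\beta$, and almost $m$-harmonic outside it. We first build a model with strictly positive curvature. We then solve the equation near the tube using barriers, and spend some of the curvature on extending the solution outwards.

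\subsection{Weighted manifolds and parameters}
For a metric $g$ and a measure $\mu=e^{-V}\mathrm{vol}_g$, put
\[
\Delta_\mu=\Delta-\langle\nabla V,\nabla\cdot\rangle,\qquad\Ric^l=\Ric+\nabla^2V-l^{-1}dV\otimes dV,
\]
and form $\Delta_m$ with the $\mu$-divergence. We use the standard passage to a warped product (see~\cite{Lott}). The metric $g+\varepsilon^2e^{-2V/l}g_{S^l}$ has block diagonal Ricci tensor, with blocks $\Ric^l$ and $(l-1)\varepsilon^{-2}e^{2V/l}+l^{-1}\Delta_\mu V$. On functions of the base, its $m$-Laplacian is the weighted one. Taking $\varepsilon$ small, it is therefore enough to find the solution on a complete weighted manifold with
\begin{equation}\label{need}
\Ric^l\ge0,\qquad\Delta_\mu V\ge-Ce^{2V/l}.
\end{equation}

Choose $\gamma<\gamma_1<\beta<\sigma$. Then choose small $\omega,\eta,\kappa>0$, in this order, so that
\[
\frac{\beta(1-3\omega)}{\gamma_1}>1+\beta\omega,\qquad(1-\beta)\eta<\beta\omega<1-\beta,\qquad\kappa<\eta,\qquad\kappa+\beta(1-\kappa)\le\sigma .
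\]
Put $b=(m-1)(1-\kappa)$. Since $m\ge2$, we have $b+\eta>1$. Fix an integer $l>2+b/\beta$. For $z\ge0$ and a large number $L$, set
\[
\varrho=(L^2+z^2)^{1/2},\qquad r=\varrho^\beta,\qquad\theta=r/\varrho,\qquad\delta=r^{-\omega},\qquad\epsilon=(\delta^3r)^{-1/\gamma_1}.
\]
The number $L$ is chosen last. The constants $c,C$ do not depend on it, and $o(\cdot)$ refers to $L\to\infty$, uniformly in $z$. Our choices give
\begin{equation}\label{small}
\varrho\epsilon=o(\delta),\qquad\theta=o(\delta),\qquad\delta=o(\theta^\eta).
\end{equation}
We write $T=O_r(\zeta)$ if $|\nabla^iT|\le C_i\zeta r^{-i}$ for all $i\ge0$.

\subsection{The model}
Let $N=\R^{k+1}$ with $g_N=dz^2+\phi_N^2g_{S^k}$, where $\phi_N=z(\varrho/L)^{\beta-1}$. Such warping functions appear in Wei's examples~\cite{Wei}. Direct computation gives $\beta\le z\phi_N'/\phi_N\le1$ and sectional curvature at least $\beta(1-\beta)\varrho^{-2}$. Thus $z$ is convex, $N$ has bounded geometry at scale $r$, and
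\begin{equation}\label{N}
\Ric_N\ge ck\varrho^{-2}g_N,\quad\Delta_N\log\varrho\ge(\beta k-1)\varrho^{-2},\quad|\nabla\log\varrho|^2+\|\nabla^2\log\varrho\|_{\rm op}\le C\varrho^{-2},
\end{equation}
with $c,C$ independent of $k$.

Let $F=\R^3$ with $g_F=dy^2+\phi^2g_{S^2}$ and weight $Y^b$, where
\[
\phi=y_0\phi_1(y/y_0),\qquad Y=\tfrac12+y_0\phi_2(y/y_0).
\]
Here $\phi_1$ is smooth and concave, equal to $\sin$ on $[0,1]$ and constant on $[2,\infty)$. The function $\phi_2$ is smooth, even and convex, with $\phi_2''(0)>0$ and $\phi_2(y)=y$ for $y\ge1$. Fix a small $y_0>0$. Then
\begin{equation}\label{F}
\Ric^l_F>0,\qquad\Delta_{\mu_F}Y^\eta=\eta Y^{\eta-1}\Big(Y''+\frac{2\phi'}{\phi}Y'+(\eta+b-1)\frac{Y'^2}Y\Big)>0 .
\end{equation}
To check the first inequality, note that the weight contributes $O(y_0^{-1})$. The Ricci curvature is at least $cy_0^{-2}$ in the spherical directions, and in all directions for $y\le y_0$. For $y\ge y_0$, the radial component of $\Ric^l_F$ is at least $b(1-b/l)Y^{-2}$.

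On $N\times F$ define $\tau=(Y^\kappa-1)/\kappa$, $t=r\tau$, $h=Y^{1-\kappa}$, and
\[
g_0=g_N+\big(r\,dy+\chi_0(Y)\,ht\,d\log r\big)^2+r^2\phi^2g_{S^2},\qquad e^{-V_0}=Y^br^{-2}.
\]
The cutoff $\chi_0$ is $0$ for $Y\le2/3$ and $1$ for $Y\ge3/4$. On $\{Y\ge3/4\}$ we use $t$ as a coordinate. There
\[
g_0=g_N+h^2dt^2+r^2g_S,\qquad d\mu_0=h^m\,dt\,dv,
\]
where $S$ is a round $2$-sphere of fixed radius and $dv$ is the volume form of $N\times S$. Finally, with a small constant $a_0>0$, let
\[
g_1=e^{2s}g_0,\quad\mu_1=e^{ms}\mu_0,\qquad s=-a_0\big(\mathcal B(\theta Y)-\mathcal B(\theta)\big),\quad\mathcal B(\xi)=\frac{\xi^\eta}{1+\xi^\eta}.
\]
For any metric $\tilde h^2dt^2+g_t$ and any measure $J\tilde h^m\,dt\,dv$,
\begin{equation}\label{flux}
\Delta_mt=\tilde h^{-m}\,\partial_t\log J .
\end{equation}
Hence $t$ is $m$-harmonic for $(g_1,\mu_1)$ on $\{Y>3/4\}$. Also $|\nabla t|=1$ on $\{t=0\}$.

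\begin{lemma}\label{curv}
There are $k$ and $a_0$ such that, for all large $L$, the pair $(g_1,\mu_1)$ satisfies
\[
\Ric^l\ge c\,\theta^\eta r^{-2}g_1\ \text{ on }\{Y\le2\},\qquad\Ric^l\ge c\varrho^{-2}g_1\ \text{ on }\{Y\ge2\}.
\]
Moreover $\Delta_{\mu_1}V_1\ge-Cr^{-2}$ everywhere, and $\Delta_{\mu_1}V_1\ge c\varrho^{-2}$ where $rY\ge\varrho$.
\end{lemma}

\begin{proof}
The conformal change formula reads
\begin{equation}\label{conf}
\Ric^l_1=\Ric^l_0-(\Delta_{\mu_0}s)g_0+(2-m)\nabla^2s+c'(ds\otimes dV_0+dV_0\otimes ds)+O(|ds|^2),
\end{equation}
with $c'=c'(k,l,m)$.

\step{Step 1: The region $Y\ge2$.}
Let $\nu=h^{-1}\partial_t$, and take derivatives along $N$ at fixed $t$. Then
\[
\partial_\nu(rY)=1,\qquad d_N\log Y=-\beta\vartheta\,d\log\varrho,\qquad\vartheta=(1-Y^{-\kappa})/\kappa\in[c,1/\kappa].
\]
Put $\mathcal Q=(rY)^{-2}h^2dt^2+\varrho^{-2}g_0$. If a function of $(\log Y,\log\varrho)$ has bounded first and second derivatives, then its Hessian and the square of its differential are bounded by $C\mathcal Q$.

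The Ricci tensor of $g_0$ is block diagonal, and
\[
\Ric(\nu,\nu)=-\frac{\Delta_Nh}h-2\langle\nabla\log h,\nabla\log r\rangle,\qquad\Ric|_{TN}=\Ric_N-\frac{\nabla_N^2h}h-\frac{2\nabla_N^2r}r .
\]
By~\eqref{N}, $-\Delta_Nh/h\ge(ck-C)\varrho^{-2}$. Adding the terms from $V_0=-b\log Y+2\log r$, we find for unit vectors $X\in TN$ and $X'\in TS$ that
\begin{gather*}
\Ric^l_0(\nu,\nu)\ge b(1-b/l)(rY)^{-2}+(ck-C)\varrho^{-2},\qquad|\Ric^l_0(\nu,X)|\le C(rY\varrho)^{-1},\\
\Ric^l_0(X,X)\ge(ck-C)\varrho^{-2},\qquad\Ric^l_0(X',X')\ge cr^{-2}-Ck\varrho^{-2},\\
\Delta_{\mu_0}V_0\ge(ck-C)\varrho^{-2}-C(rY)^{-2}.
\end{gather*}
Here $c,C$ do not depend on $k$. Fix $k$ large, and let constants depend on it from now on. For large $L$ we have $\Ric^l_0\ge c\mathcal Q$, and $\Delta_{\mu_0}V_0\ge c\varrho^{-2}$ where $rY\ge\varrho$.

The third and fourth terms on the right of~\eqref{conf} are bounded by $Ca_0\mathcal Q$. With $\xi=\theta Y$,
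\begin{gather*}
-\Delta_{\mu_0}s=a_0(rY)^{-2}\big[(\xi\partial_\xi)^2+(b-1)\xi\partial_\xi\big]\mathcal B(\xi)+O(a_0\varrho^{-2}),\\
|ds|^2\le Ca_0^2\big(\min\{\xi,1\}^{2\eta}(rY)^{-2}+\varrho^{-2}\big).
\end{gather*}
Since $\eta+b>1$, the bracket applied to $\mathcal B$ is at least $c\xi^\eta$ for $\xi$ below a fixed $\xi_0>0$. For $\xi\ge\xi_0$ we have $(rY)^{-2}\le C\varrho^{-2}$. Hence $-\Delta_{\mu_0}s-C|ds|^2\ge-Ca_0\varrho^{-2}$ for small $a_0$. Also, $e^{2s}\Delta_{\mu_1}V_1-\Delta_{\mu_0}V_0$ is bounded by $Ca_0((rY)^{-2}+\varrho^{-2})$. A small $a_0$ thus gives all the assertions in this region.

\step{Step 2: The region $Y\le2$.}
Near a given point, freeze $r$ and $\theta$. Up to $O_r(\theta)$, the pair $(g_0,V_0)$ is the product $g_N+r^2g_F$ with a constant multiple of the weight $Y^b$. Also $s=-a_0\theta^\eta(Y^\eta-1)+O_r(\theta+\theta^{2\eta})$.

For the product, $\Ric^l$ is nonnegative on $TN$ and at least $cr^{-2}$ on $TF$. By~\eqref{F}, the second term in~\eqref{conf} is at least $c\theta^\eta r^{-2}g_0$. The third and fourth terms act only on $TF$ and are $O(\theta^\eta r^{-2})$. All remaining errors are $O((\theta+\theta^{2\eta})r^{-2})=o(\theta^\eta r^{-2})$. The bound on $\Delta_{\mu_1}V_1$ is immediate.
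\end{proof}

\subsection{A solution near the tube}

\begin{lemma}\label{inner}
For large $L$, equation~\eqref{main} for $(g_1,\mu_1)$ has an $O(k+1)\times O(3)$-invariant solution on $\Omega=\{\tau<1/20\}$ such that $-Cr\le u\le0$ and
\[
(u+t)/r=O_r(\delta)\quad\text{on }\mathcal C=\{1/100\le\tau\le4/100\}.
\]
\end{lemma}

\begin{proof}
Write
\[
\mathcal Nw=|\nabla w|^{2-m}\Delta_mw,\qquad\mathcal E[w]=\mathcal Nw+\lambda e^w|\nabla w|^{1+\gamma}.
\]
The second order coefficients of $\mathcal N$ have eigenvalues $1$ and $m-1$, and its drift is $O(1/r)$ on $\Omega$. We seek barriers with $\mathcal E[\overline u]<0<\mathcal E[\underline u]$.

\step{Step 1: The transition layer.}
Define $U:\R\to(-\infty,0)$ by $U'=-(1-e^U)^{1/(m-q)}$ and $U(0)=-1$. Put $P=|U'|$ and $A=\lambda e^UP^\gamma$. Then $P$ is increasing and $(m-1)U''=-AP$. For $\psi\ge0$ we have $U=-\psi+O(1)$, $P\ge c$ and $A\le Ce^{-\psi}$. For $\psi\le-1$,
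\begin{equation}\label{U}
|U^{(i)}(\psi)|\le C|\psi|^{1-i-1/\gamma_1},\qquad i=0,1,2 .
\end{equation}
For a function $\psi$ without critical points,
\[
\mathcal E[U(\psi)]=-P\big(\mathcal N\psi+A(|\nabla\psi|^2-|\nabla\psi|^{1+\gamma})\big).
\]
On $\{-1/5\le\tau\le1/20\}\subset\{3/4<Y<2\}$, set
\[
\psi_\pm=t\mp\delta r\big(\tfrac1{10}-\tau-\tau^2\big),
\]
so that $\psi_+<\psi_-$. Since $t$ is $m$-harmonic,
\[
\pm\mathcal N\psi_\pm=2(m-1)|\nabla t|^2\,\delta/r+O(\delta\theta/r)\ge c\delta/r .
\]
Where $|\psi_\pm|\le\delta^2r$, we have $|\tau|\le\delta/9$ and $\big||\nabla t|-1\big|\le2|\tau|$. Therefore
\begin{equation}\label{slope}
\pm(|\nabla\psi_\pm|-1)\ge\delta/2\quad\text{where }|\psi_\pm|\le\delta^2r .
\end{equation}
Where $\psi_\pm\ge\delta^2r$, the function $A$ is exponentially small. It follows that
\begin{equation}\label{slack}
\mp\mathcal E[U(\psi_\pm)]\ge c\delta P(A+1/r)\quad\text{where }\psi_\pm\ge-\delta^2r .
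\end{equation}
Because $|\nabla^2U(\psi_\pm)|\le CP(A+1/r)$, the sign in~\eqref{slack} survives the addition of any $\zeta$ with
\begin{equation}\label{pert}
|\zeta|+|\nabla\zeta|/P=o(\delta),\qquad\pm\nabla^2\zeta\le o(\delta)P(A+1/r)g_1 .
\end{equation}

\step{Step 2: The supersolution.}
Let $\zeta_+=-U(-\delta^2r)$. Put $\overline u=U(\psi_+)+\zeta_+$ where $\psi_+>-\delta^2r$, and $\overline u=0$ on the rest of $\Omega$. By~\eqref{U}, $\zeta_+\le C\varrho\epsilon$. By the monotonicity of $P$ and~\eqref{U}, on $\{\overline u<0\}$ we have
\[
|\nabla\zeta_+|\le C\theta P,\qquad|\nabla^2\zeta_+|\le C\theta P(A+1/r).
\]
So~\eqref{small} gives~\eqref{pert}, and $\mathcal E[\overline u]<0$ on that set.

\step{Step 3: The subsolution.}
Put
\[
\underline u=\chi_1(\tau)U(\psi_-)+\zeta_-,\qquad\zeta_-=-\int_z^\infty\epsilon\,dz,
\]
where the cutoff $\chi_1$ is $0$ for $\tau\le-1/5$ and $1$ for $\tau\ge-1/10$. The integral converges, and $|\zeta_-|\le C\varrho\epsilon=o(\delta)$. This is where $\beta>\gamma$ is used. Clearly $\underline u\le\overline u$.

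For $z>0$, $|\nabla\zeta_-|$ is comparable to $\epsilon$, and $\nabla^2\zeta_-\ge-C\epsilon r^{-1}g_1$ because $z$ is convex on $N$. We verify $\nabla\underline u\ne0$ and $\mathcal E[\underline u]>0$ for $z>0$ in three regions.

Where $\psi_-\ge0$, condition~\eqref{pert} holds.

Where $-\delta^2r\le\psi_-\le0$, we use $\langle\nabla\psi_-,\nabla z\rangle=O(\delta\theta)$. It gives $|\nabla\underline u|\ge(1-o(\delta))P|\nabla\psi_-|$ and $|\nabla\underline u|\ge c(P+\epsilon)$. As $m\ge2$ and $U''<0$,
\[
\mathcal N\underline u\ge-AP|\nabla\psi_-|^2-C|\nabla\underline u|/r .
\]
By~\eqref{slope}, $AP|\nabla\psi_-|^2\le(1-c\delta)\lambda e^{\underline u}|\nabla\underline u|^{1+\gamma}$. Since $|\nabla\underline u|^\gamma\ge c\epsilon^{\gamma_1}=c/(\delta^3r)$, we obtain
\[
\mathcal E[\underline u]\ge|\nabla\underline u|\big(c/(\delta^2r)-C/r\big)>0 .
\]

In the rest of $\Omega$, \eqref{U} shows that $\chi_1U(\psi_-)$ has gradient $o(\epsilon)$ and Hessian $O(\epsilon/(\delta^2r))$. Thus $|\nabla\underline u|$ is comparable to $\epsilon$, and
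\[
\mathcal E[\underline u]\ge\epsilon\big(c/(\delta^3r)-C/(\delta^2r)\big)>0 .
\]

Along $\{z=0\}$, $\underline u$ has a convex conical singularity, so no $C^1$ function touches it from above there.

\step{Step 4: Existence.}
Let $Tu=\max\{\underline u,\min\{u,\overline u\}\}$, and let $j$ exceed the Lipschitz constants of both barriers. Schauder's fixed point theorem, applied among invariant functions, solves
\[
-\Delta_mu_j=\lambda e^{Tu_j}\min\{|\nabla u_j|,j\}^q\quad\text{in }\Omega\cap\{z<j\},
\]
with boundary values $\underline u$. The right side is at most $C_j|\nabla u_j|^{m-1}$, so $u_j\le0$ by the maximum principle.

Suppose that $\underline u-u_j$ has a positive maximum. At that point $z>0$ and $\nabla u_j=\nabla\underline u\ne0$. Nearby, $u_j$ is $C^2$ and $Tu_j=\underline u$. We get $\mathcal E[\underline u]\le0$, a contradiction. In the same way $u_j\le\overline u$, since a positive maximum of $u_j-\overline u$ would lie in $\{\overline u<0\}$. As $q<m$, the interior $C^{1,\alpha}$ estimates of~\cite{DB,To} are uniform in $j$. A subsequence converges to a solution with $\underline u\le u\le\overline u$.

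On $\{1/200<\tau<1/20\}$ the barriers give $|u+t|\le C\delta r$. At scale $r$, the right side of the equation is exponentially small there. Interpolation with the $C^{1,\alpha}$ bound shows $\nabla u=-\nabla t+o(1)$ on a slightly smaller set. So $u+t$ solves a uniformly elliptic linear equation with exponentially small right side, and Schauder estimates give the last assertion.
\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Theorem~\ref{B}(ii)]
\step{Step 1: Straightening the gradient lines.}
In $\mathcal C$, the gradient lines of $u$ are close to the $t$-lines and keep the angular variables fixed. Let $\Sigma=\{\tau=1/40\}$. The flux of $|\nabla t|^{m-2}\nabla t$ through $\Sigma$ is $dv$. Hence that of $-|\nabla u|^{m-2}\nabla u$ is $J_0(z)\,dv$, with $J_0=1+O_r(\delta)$. Define a radial diffeomorphism $G$ of $N$ by
\[
\int_0^{G(z)}\phi_N^k=\int_0^zJ_0\phi_N^k .
\]
Since $\int_0^z\delta\phi_N^k\le C\delta(z)\int_0^z\phi_N^k$, we have $G(z)/z=1+O(\delta)$. Derivatives are estimated from $G'=J_0\phi_N(z)^k/\phi_N(G)^k$ when $z\ge r$, and by rescaling both integrals to $[0,1]$ when $z\le2r$. The result is
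\[
G^*g_N=g_N+O_r(\delta),\qquad\log(\varrho\circ G/\varrho)=O_r(\delta).
\]

Consider a point of $\mathcal C$ on the gradient line that meets $\Sigma$ at radius $z$. Let $\Phi$ send it to the point with coordinates $t=-u$, radius $G(z)$, and the same angles. This is a diffeomorphism onto its image, which contains $W=\{1/50<\tau<3/100\}$. The coefficients of $g_1$ and $\mu_1$ depend smoothly on $t/r$ and $\log\varrho$. Hence the push-forward $(g_*,\mu_*)$ of $(g_1,\mu_1)$ differs from $(g_1,\mu_1)$ on $W$ by the relative amount $O_r(\delta)$.

By construction $g_*=h_*^2dt^2+g_{*,t}$. Write $d\mu_*=J_*h_*^m\,dt\,dv$. The choice of $G$ means that $J_*=1$ on $\Phi(\Sigma)$. By~\eqref{flux}, the function $-t$ solves~\eqref{main} for such a pair exactly when
\begin{equation}\label{tr}
\partial_t\log J=\lambda e^{-t}\,\tilde h^{m-q}.
\end{equation}
In particular, $J_*$ and $h_*$ satisfy~\eqref{tr}.

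\step{Step 2: The exact solution.}
Use $\Phi$ to glue the part of $\Omega$ lying in or below $\Phi^{-1}(W)$ to $\{\tau>1/50\}$. Extend $u$ by $-t$.

Let $\hat g$ equal $g_1$ on both pieces, except on $W$, where it passes from $g_*$ to $g_1$ by a cutoff in $\tau$. On the outer piece it has the form $\hat h^2dt^2+\hat g_t$. There set $d\hat\mu=\hat J\hat h^m\,dt\,dv$, where $\hat J$ solves~\eqref{tr} with $\tilde h=\hat h$ and agrees with $J_*$ near $\tau=1/50$. On the inner piece keep $\mu_1$. Then $(\hat g,\hat\mu)$ is smooth, and $u\le0$ is a nonconstant entire solution.

On the outer piece $t\ge r/50$, and $\hat h$ grows polynomially in $t$. So $\log\hat J$ and its first two derivatives are $O(e^{-cr})$. Compared with the model, $\Ric^l$ and $\Delta_\mu V$ therefore change by $O(\delta r^{-2})$ on $W$ and by $O(e^{-cr})$ beyond $W$. By Lemma~\ref{curv} and $\delta=o(\theta^\eta)$, we have $\Ric^l\ge0$ for large $L$.

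Where $rY\ge\varrho$, we also get $\Delta_{\hat\mu}\hat V\ge0$. Elsewhere $\Delta_{\hat\mu}\hat V\ge-Cr^{-2}$, while $e^{2\hat V/l}\ge c\varrho^{-2b/l}\ge cr^{-2}$. This proves~\eqref{need}.

\step{Step 3: Completeness and growth.}
At scale $r$, the map $\Phi$ is $O(\delta)$-close to $G\times\mathrm{id}_F$. It therefore extends to a bi-Lipschitz diffeomorphism of the inner piece. This identifies the glued manifold with $N\times F$ in such a way that $\hat g$ is comparable to $g_0$ and $u\ge-C(r+t^+)$.

On a $g_0$-ball of radius $R\ge L$ about the origin we have $z\le R$, so $r\le CR^\beta$. Where $t>0$,
\[
|\nabla t|_{g_0}=(1+\kappa t/r)^{1-1/\kappa},\qquad\text{so that}\qquad|\nabla t^{1/\kappa}|_{g_0}\le Cr^{1/\kappa-1}.
\]
Integration along paths gives $t\le CR^{\kappa+\beta(1-\kappa)}\le CR^\sigma$ on the ball. Hence balls are relatively compact, and $D(R)=O(R^\sigma)$. The warped product with $S^l$ is the required manifold, of dimension $k+l+4$.
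\end{proof}

\end{document}
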